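\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
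\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

\title[Uniform in time chaos under local communication]{Uniform in time propagation of chaos for the noisy Cucker-Smale system under purely local communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{92D25, 35Q84, 60K35}
\keywords{Cucker-Smale, local communication, propagation of chaos, Fokker-Planck-Alignment equation}

\begin{abstract}
We consider the stochastic Cucker-Smale system of Duan, Fornasier and Toscani on the torus. The communication kernel is smooth and positive at the origin, and its range may be arbitrarily short. For every noise level, and with no smallness or connectivity assumption, we prove that chaos propagates uniformly in time in the frame moving with the flock. The empirical measure stays within $CN^{-1/2}$ of the solution $f$ of the Fokker-Planck-Alignment equation, and on smooth observables the marginals obey
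\[
\sup_{t\geq0}\,|\lan f^{(k)}_t-f_t^{\otimes k},\f_1\otimes\dots\otimes\f_k\ran|\leq C\,\frac{k^2}{N}.
\]
Chaos is also generated: every configuration of bounded energy, however disconnected, relaxes to the Maxwellian at an exponential rate independent of $N$, up to an error $CN^{-1/2}$. In the laboratory frame chaos persists for $t=o(N)$ and is lost at $t\sim N$, where the velocity of the flock becomes a Brownian motion.
\end{abstract}

\maketitle

\section{Background and main results}

A kinetic equation describes a large flock for as long as the agents remain nearly independent, and it is a basic problem to determine how long that is. For the Cucker-Smale system \cite{CS},
\begin{equation}\label{e:CS}
\dot x_i=v_i,\qquad \dot v_i=\frac1N\sum_{j=1}^N\phi(x_i-x_j)(v_j-v_i),
\end{equation}
the kinetic equation was derived by Ha and Tadmor \cite{HT} and justified on bounded time intervals by Ha and Liu \cite{HL}. Let $f^{(k)}$ be the law of $k$ initially independent agents and let $f$ be the kinetic solution. Natalini and Paul \cite{NP} bounded the Wasserstein distance between $f^{(k)}_t$ and $f_t^{\otimes k}$ by $Ce^{Ct}\sqrt{k/N}$. Under the heavy tail condition $\int_0^\infty\phi=\infty$, Nguyen and Shvydkoy \cite{NS} used flocking to improve this to
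\begin{equation}\label{e:NS}
\cW_2(f^{(k)}_t,f_t^{\otimes k})\leq C\sqrt k\,\min\{1,t/\sqrt N\}.
\end{equation}
Gerber and Vaes \cite{GV}, building on Ha, Kim and Zhang \cite{HKZ}, removed the growth in time by passing to the frame of the center of mass.

These long-time results rely on a positive lower bound for $\phi$ across the whole flock. There is no such bound when communication is \emph{local}, that is, when $\phi$ is supported in a small ball. On a torus, for instance, two groups may travel along parallel closed geodesics and never interact, see \cite{S-generic}. A natural way to break these locked states is to add noise. Duan, Fornasier and Toscani \cite{DFT} proposed the model
\begin{equation}\label{e:SCS}
\left\{\begin{aligned}
dx_i&=v_i\,dt,\\
dv_i&=\frac1N\sum_{j=1}^N\phi(x_i-x_j)(v_j-v_i)\,dt+\sqrt{2\sigma S_i}\,dW_i,\qquad S_i=\frac1N\sum_{j=1}^N\phi(x_i-x_j),
\end{aligned}\right.
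\end{equation}
where the $W_i$ are independent Brownian motions in $\R^n$. We take $(x_i,v_i)\in\Omega=\T^n\times\R^n$, where $\T^n$ is a flat torus with normalized measure $dx$ and $n\geq1$. Our only assumptions are
\begin{equation}\label{e:ass}
\sigma>0,\qquad \phi\in C^\infty(\T^n)\ \text{ is even and nonnegative},\qquad \phi(0)>0.
\end{equation}
Since $S_i\geq\phi(0)/N$, the system has unique global strong solutions. Its kinetic counterpart is the Fokker-Planck-Alignment equation
\begin{equation}\label{e:FPA}
\p_tf+v\cdot\n_xf=\sigma S[f]\Delta_vf+\n_v\cdot\big((S[f]v-J[f])f\big),
\end{equation}
where
\[
S[f](x)=\int_\Omega\phi(x-y)\,df(y,w),\qquad J[f](x)=\int_\Omega\phi(x-y)\,w\,df(y,w).
\]
The Maxwellians $M_u=(2\pi\sigma)^{-n/2}e^{-|v-u|^2/2\sigma}$ are equilibria, and we write $M=M_0$. By a \emph{solution} of \eqref{e:FPA} we mean a weakly continuous family of probability measures, with locally bounded energy, that satisfies the equation in distributions.

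Solutions near a Maxwellian were studied in \cite{DFT} in the whole space. On the torus, Shvydkoy justified the mean-field limit on bounded time intervals \cite{S-EA} and proved exponential relaxation for large bounded data with sufficiently many moments \cite{S-relax}. The quantitative estimates for noisy agents that we know of deteriorate with time. For additive noise, Bolley, Ca\~nizo and Carrillo \cite{BCC} obtain a mean square error $N^{-e^{-Ct}}$, which improves on bounded time intervals under stronger moment bounds.

Relaxation for \eqref{e:FPA} does not by itself control \eqref{e:SCS} for all time. An empirical measure has infinite entropy. Moreover, over an unbounded time span one cannot discard rare configurations in which the flock is disconnected and stores a large energy that it does not dissipate. The general uniform in time theory relies on convexity, on weakness of the interaction, or on uniform ellipticity \cite{BGM,LL,BD,DT}. None of these is available here, since both the friction and the noise can degenerate.

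This leads to the question: does the kinetic description remain valid for all time when communication is purely local? We show that it does, for every $\sigma>0$.

The mean velocity $\bar v=\frac1N\sum_iv_i$ is a martingale, so we work in the moving frame. Put $\bar x(t)=\int_0^t\bar v\,d\tau$ and
\[
\mu_t=\frac1N\sum_{i=1}^N\delta_{(x_i-\bar x,\ v_i-\bar v)}.
\]
Let $\|\cdot\|$ denote the norm of $H^{-n-6}(\Omega)$. It is translation invariant, and on probability measures it is bounded and metrizes weak convergence. Our first result requires no randomness in the initial data.

\begin{theorem}\label{t:gen}
Assume \eqref{e:ass}. There is $\delta>0$ such that for every $E_*>0$ one can find $C$ and $N_0$ with the following property. For all $N\geq N_0$, all initial configurations with $\frac1N\sum_i|v_i-\bar v|^2\leq E_*$, and all $t\geq0$,
\begin{equation}\label{e:gen}
\big(\E\|\mu_t-M\|^2\big)^{1/2}+\E\Big|\frac1N\sum_{i=1}^N|v_i-\bar v|^2-n\sigma\Big|\leq C\Big(e^{-\delta t}+\frac1{\sqrt N}\Big).
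\end{equation}
Likewise, every solution of \eqref{e:FPA} with zero momentum and $\int|v|^2df_0\leq E_*$ satisfies $\|f_t-M\|\leq Ce^{-\delta t}$.
\end{theorem}

Thus the agents align unconditionally, up to the thermal spread $\sqrt{n\sigma}$. Our main result compares them with the kinetic solution at all times. From now on $f^{(k)}_t$ is the law of $(x_i-\bar x,v_i-\bar v)_{i\leq k}$. By Galilean invariance we may assume that $f_0$ has zero momentum.

\begin{theorem}\label{t:main}
Assume \eqref{e:ass}. Let $f_0$ be a probability measure on $\Omega$ with zero momentum and finite moments of all orders, and let the agents be initially independent with law $f_0$. Then \eqref{e:FPA} has a unique solution $f$ with datum $f_0$, and there is a constant $C$ such that for all $N$ and all $t\geq0$,
\begin{equation}\label{e:main1}
\E\|\mu_t-f_t\|^2\leq\frac CN .
\end{equation}
Moreover, for all $k\leq N$ and all $\f_1,\dots,\f_k$ with $\|\f_l\|_{C^6(\Omega)}\leq1$,
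\begin{equation}\label{e:main2}
|\lan f^{(k)}_t-f_t^{\otimes k},\f_1\otimes\dots\otimes\f_k\ran|\leq C\,\frac{k^2}{N}.
\end{equation}
\end{theorem}

The order in \eqref{e:main1} is that of the sampling error at $t=0$. The order $1/N$ in \eqref{e:main2} is that of the correlations forced by the constraint $\sum_i(v_i-\bar v)=0$. The moving frame is necessary, as the next statement shows.

\begin{corollary}\label{c:lab}
In the setting of Theorem~\ref{t:main}, the measure $\nu_t=\frac1N\sum_i\delta_{(x_i,v_i)}$ satisfies
\begin{equation}\label{e:lab}
\big(\E\|\nu_t-f_t\|^2\big)^{1/2}\leq C\min\Big\{1,\sqrt{\frac{1+t}N}\Big\}.
\end{equation}
As $N\to\infty$, the process $\tau\mapsto\bar v(N\tau)$ converges in law to a Brownian motion $U$ with covariance $2\sigma\tau(\int\phi\,dx)\,\mathrm{Id}$. For fixed $\tau>0$, the law of $(x_i,v_i)_{i\leq k}$ at time $N\tau$ converges weakly to the mixture $\E\,M_{U(\tau)}^{\otimes k}$.
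\end{corollary}

The proof does not use the coupling behind \eqref{e:NS}. Its main new step is a bound on the energy that is uniform in $t$ and $N$. If little energy is dissipated, then some group of agents of positive mass has bounded velocities in its own frame. This group decouples from all much faster agents and solves \eqref{e:FPA} on its own. The noise then spreads it over the torus, where it meets every fast agent, and this forces a large dissipation.

Once the energy is controlled, the entropy is needed only for entire kinetic solutions, which turn out to be Maxwellian. The rates then follow by duality with the linearized equation, a strategy used in other settings by Mischler and Mouhot \cite{MM} and by Delarue and Tse \cite{DT}. Brownian motion along a family of equilibria on the time scale $N$ was found for mean-field rotators by Bertini, Giacomin and Poquet \cite{BGP}. See Remark~\ref{r:final} for a variant and for the limitations of the method.

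\section{Uniform control of the energy}\label{s:energy}

By rescaling $t$, $x$ and $v$, which changes the size of the torus, we assume that $\sigma=1$ and $\int\phi\,dx=1$. Fix $c_0>0$ and a small $r_0>0$ such that $\phi(x)\geq c_0$ for $|x|\leq r_0$. Partition $\T^n$ into finitely many \emph{cells} of diameter at most $r_0$. We put $\omega=(1+|v|^2)^{1/2}$ and fix a smooth radially nonincreasing cutoff $\chi(v)$ with $\one_{B_1}\leq\chi\leq\one_{B_2}$. Constants never depend on $t$ or $N$.

For a signed measure $\eta$ and a nonnegative measure $\mu$ we set
\begin{gather*}
\cB[\eta]u=S[\eta](\Delta_v-v\cdot\n_v)u+J[\eta]\cdot\n_vu,\qquad \cL[\eta]=v\cdot\n_x+\cB[\eta],\\
E(\mu)=\lan\mu,|v|^2\ran,\qquad D(\mu)=\iint\phi(x-y)|v-w|^2\,d\mu(x,v)\,d\mu(y,w).
\end{gather*}
The weak form of \eqref{e:FPA} is $\frac d{dt}\lan f,u\ran=\lan f,(\p_t+\cL[f])u\ran$. For the agents, It\^o's formula gives
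\begin{equation}\label{e:ito}
\begin{gathered}
d\lan\mu_t,u\ran=\lan\mu_t,(\p_t+\cL[\mu_t])u\ran\,dt+\frac1N\lan\mu_t,\vartheta_t\Delta_vu\ran\,dt+d\cM^u_t,\\
|\vartheta_t|\leq C,\qquad d[\cM^u]_t\leq\frac CN\lan\mu_t,|\n_vu|^2\ran\,dt.
\end{gathered}
\end{equation}
Here $\cM^u$ is a martingale, and $\vartheta_t=\lan\mu_t,S[\mu_t]\ran-2S[\mu_t]$ comes from the centering. Taking $u=|v|^2$ and writing $E_t=E(\mu_t)$, we get
\begin{equation}\label{e:energy}
dE_t=(\beta_t-D(\mu_t))\,dt+d\cM_t,\qquad|\beta_t|\leq B,\qquad d[\cM]_t\leq\frac CNE_t\,dt,
\end{equation}
for a fixed constant $B$. Solutions of \eqref{e:FPA} conserve momentum and satisfy \eqref{e:energy} with $\cM=0$, as one sees by inserting $\chi(v/R)$ in the test function. By the Burkholder-Davis-Gundy (BDG) and Gr\"onwall inequalities, for every stopping time $\tau$ and every $p\geq1$,
\begin{equation}\label{e:short}
\E\Big[\sup_{[\tau,\tau+3]}E_t^p\,\Big|\,\cF_\tau\Big]\leq C_p(1+E_\tau)^p,\qquad
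\E\Big[\sup_{[\tau,\tau+3]}|\cM_t-\cM_\tau|^{2p}\,\Big|\,\cF_\tau\Big]\leq C_p\Big(\frac{1+E_\tau}N\Big)^{p}.
\end{equation}

\subsection{Filling of the torus}
We need a slightly wider class of solutions. A \emph{partial solution} is a vaguely continuous family of nonnegative measures of mass at most one, with bounded first moments, that satisfies \eqref{e:FPA} in distributions. Its spatial marginal is denoted by $\rho_t$.

\begin{lemma}\label{l:fill}
If $f$ is a partial solution on $[t_0,t_1]$, $t_0<t_1$, and $f_{t_1}\neq0$, then $\rho_{t_1}$ has full support.
\end{lemma}

\begin{proof}
Fix $0<\e\leq r_0/3$. Call a point $x$ \emph{occupied} if $\rho_t(B_\e(x))>0$ for all $t\in(t_0,t_1]$. The mass of an open ball is lower semicontinuous in $t$, so after increasing $t_0$ there is an occupied point. It suffices to show that if $x_0$ is occupied and $|x_1-x_0|\leq\e$, then $x_1$ is occupied.

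Let $t_0<a<b\leq t_1$. By lower semicontinuity, $S=S[f]\geq c_1>0$ on $[a,b]\times B_{2\e}(x_0)$. Pick $(x_*,v_*)\in\operatorname{supp}f_a$ with $x_*\in B_\e(x_0)$. Let $\xi(t)$ run along the segment from $\xi(a)=x_*$ to $\xi(b)=x_1$ with constant velocity $V$. For $0<\kappa\leq1$ put
\[
y=x-\xi(t),\qquad z=y+\kappa(v-V),\qquad h=\e^2-|y|^2-|z|^2,\qquad g=h_+^3 .
\]
Then $\n_vh=-2\kappa z$, $\Delta_vh=-2n\kappa^2$, and
\[
(\p_t+v\cdot\n_x)h=\frac2\kappa(|y|^2-|z|^2)=\frac2\kappa(\e^2-h-2|z|^2).
\]
On the support of $g$ we have $\kappa|v-V|\leq2\e$. Hence $|\cB[f]h|\leq C_1$ there, with $C_1$ independent of $\kappa$. Choose $\kappa$ so small that $2\e^2/\kappa\geq C_1$ and $\kappa|v_*-V|<\e$. Where $h>0$ we obtain
\[
(\p_t+\cL[f])g=3h^2(\p_t+\cL[f])h+6hS|\n_vh|^2\geq-\frac6\kappa h^3+12h|z|^2\Big(2c_1\kappa^2-\frac h\kappa\Big).
\]
The last term is nonnegative if $h\leq2c_1\kappa^3$, and otherwise it is at least $-6\e^2h^3/(c_1\kappa^4)$. So $(\p_t+\cL[f])g\geq-\lambda g$ for some $\lambda$. Since $g(a,x_*,v_*)>0$,
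\[
\lan f_b,g(b)\ran\geq e^{-\lambda(b-a)}\lan f_a,g(a)\ran>0 .
\]
This gives $\rho_b(B_\e(x_1))>0$.
\end{proof}

\subsection{Large energy forces large dissipation}
For a path of measures on an interval $I$ define the residual
\[
\cR_I(\mu,u)=\sup_{a,b\in I}\Big|\lan\mu_b-\mu_a,u\ran-\int_a^b\lan\mu_t,\cL[\mu_t]u\ran\,dt\Big|.
\]
Fix a sequence $u_1,u_2,\ldots\in C_c^\infty(\Omega)$ such that each $u\in C_c^2(\Omega)$ is the $C^2$-limit of a subsequence supported in a common compact set. The next lemma assumes no bound on the energy.

\begin{lemma}\label{l:comp}
Let $\mu^k$ be weakly continuous paths of probability measures with finite energy on $I=[t_0,t_1]$. Suppose that $D(\mu^k_{t_0})$ and $\int_ID(\mu^k_t)\,dt$ are bounded in $k$, and that $\cR_I(\mu^k,u_l)\to0$ for each $l$. Then a subsequence converges vaguely, uniformly on $I$, to a partial solution.
\end{lemma}

\begin{proof}
We have
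\begin{equation}\label{e:double}
\lan\mu,\cB[\mu]u\ran=\iint\phi(x-y)\big[\Delta_vu(x,v)+(w-v)\cdot\n_vu(x,v)\big]\,d\mu\,d\mu .
\end{equation}
Hence $|\lan\mu,\cL[\mu]u\ran|\leq C_u(1+D(\mu)^{1/2})$ for $u\in C^2_c$. By the Arzel\`a-Ascoli theorem, a subsequence converges to a vaguely continuous path $f$. By lower semicontinuity, $D(f_{t_0})$ and $\int_ID(f_t)\,dt$ are finite.

For large $R$, inserting $\chi(w/R)$ into \eqref{e:double} changes it by at most $C_uD(\mu)/R$. The truncated integrand is continuous and compactly supported. Thus \eqref{e:double}, integrated in time, passes to the limit, and $f$ satisfies the weak formulation written in this form.

It remains to bound the first moment. If a cell $Q$ carries positive mass at time $t_0$, then $\iint_{x,y\in Q}|v-w|^2\,df_{t_0}df_{t_0}\leq D(f_{t_0})/c_0$, so the energy over $Q$ is finite. Therefore $E(f_{t_0})<\infty$. Now test with $\omega\chi(v/R)$, whose first and second derivatives are bounded uniformly in $R\geq1$. This gives
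\[
\lan f_t,\omega\ran\leq\lan f_{t_0},\omega\ran+C\int_I\big(1+D(f_\tau)^{1/2}\big)\,d\tau.\qedhere
\]
\end{proof}

Given a path on $I=[\tau,\tau+1]$, let $V$ be the mean velocity of $\mu_\tau$ over its heaviest cell (the first one, in case of a tie). Let $\hat\mu_t$ be the image of $\mu_t$ under the Galilean map $(x,v)\mapsto(x-(t-\tau)V,v-V)$.

\begin{lemma}\label{l:diss}
For every $A>0$ there is an integer $K$ with the following property. Let $\mu$ be a weakly continuous path of probability measures with zero momentum and finite energy on $I=[\tau,\tau+1]$. If
\[
D(\mu_\tau)\leq A,\qquad\int_ID(\mu_t)\,dt\leq A,\qquad\max_{l\leq K}\cR_I(\hat\mu,u_l)\leq\frac1K,
\]
then $\inf_IE(\mu_t)\leq K$.
\end{lemma}

\begin{proof}
Take $\tau=0$ and suppose that for every $K$ there is a counterexample $\mu^K$. Since $D$ is Galilean invariant, Lemma~\ref{l:comp} gives a subsequence of $\hat\mu^K$ converging to a partial solution $f$.

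The heaviest cell of $\mu^K_0$ has mass bounded from below, and its velocity variance is at most $CA$. So $\hat\mu^K_0$ gives a fixed positive mass to a fixed compact set. Hence $f_0\neq0$, and $f_t\neq0$ on some interval $(0,t_1]$.

Fix $t$ in that interval. By Lemma~\ref{l:fill}, $S[f_t]>0$ everywhere. By Dini's theorem and equicontinuity in $x$, there are $R,c>0$ such that for all large $K$ in the subsequence,
\[
\inf_x\int\phi(x-y)\chi(w/R)\,d\hat\mu^K_t(y,w)\geq c .
\]
Consequently $D(\mu^K_t)\geq c\int(|v|-2R)_+^2\,d\hat\mu^K_t$. The right hand side tends to infinity, because $E(\hat\mu^K_t)\geq E(\mu^K_t)>K$. By Fatou's lemma this contradicts $\int_ID\leq A$.
\end{proof}

\subsection{The energy bound}
Lemma~\ref{l:diss} gives the energy a negative drift of fixed size above the level $K$, whereas its fluctuations grow like $(E/N)^{1/2}$. We treat this by a decomposition into excursions, in the spirit of \cite{PR}.

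\begin{proposition}\label{p:energy}
For every $E_*$ there is $E_1$ such that the following holds whenever $E(\mu_0)\leq E_*$. For all $p,q\geq1$ there are $C$ and $N_0$ such that
\begin{equation}\label{e:Ebound}
\sup_{t\geq0}\E\,(E(\mu_t)-E_1)_+^p\leq CN^{-q},\qquad N\geq N_0 .
\end{equation}
Every solution of \eqref{e:FPA} with zero momentum and $E(f_0)\leq E_*$ satisfies $E(f_t)\leq E_1$ for all $t\geq0$.
\end{proposition}

\begin{proof}
Let $A=3B+5$ and take $K\geq E_*$ from Lemma~\ref{l:diss}, which remains true when $K$ is increased. Define the constant $E_1=K+3B+1$.

Consider a window $[a,a+2]$. If $D>A$ on $[a,a+1]$, then $\int_a^{a+2}D\geq A$. Otherwise let $\tau$ be the first time in $[a,a+1]$ with $D\leq A$. The velocity $V$ is $\cF_\tau$-measurable and \eqref{e:ito} is Galilean invariant. By BDG, the residual hypothesis of Lemma~\ref{l:diss} therefore holds outside an event $\mathsf B_a$ with $\P(\mathsf B_a|\cF_a)\leq C_qN^{-q}$ for every $q$. So, outside $\mathsf B_a$,
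\begin{equation}\label{e:window}
E>K\ \text{ on }[a,a+2]\quad\Longrightarrow\quad\int_a^{a+2}D\,dt\geq A .
\end{equation}
For a solution of \eqref{e:FPA} the residuals vanish and \eqref{e:window} always holds. Its energy grows at rate at most $B$ and decreases across each window on which it exceeds $K$. This proves the last assertion.

Return to the agents, assume that $p$ is even, and let $\mathsf A_t=\{E>K\text{ on }[1,t]\}$. For $t<1$ this is the sure event.

\begin{claim}\label{cl:exc}
If $E(\mu_0)\leq K$, then $\E[(E(\mu_t)-E_1)_+^p;\mathsf A_t]\leq CN^{-q}(1+t)^{-2}$.
\end{claim}

For $t\leq3$ this follows from $E(\mu_t)\leq K+3B+\cM_t$ and \eqref{e:short}. On $\mathsf A_3\setminus\mathsf B_1$ we have $K<E(\mu_3)\leq K-5+\cM_3$. Hence $\P(\mathsf A_3)\leq C_qN^{-q}$ for every $q$.

Put $r=p+2$, $t_l=2l+1$, and $Z_l=E(\mu_{t_l})-K+l+3$ for $l\geq1$. On $\mathsf A_{t_l}$ we have $Z_l\geq l+3\geq4$. On $\mathsf A_{t_{l+1}}$, by \eqref{e:energy} and \eqref{e:window},
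\[
0\leq Z_{l+1}\leq Z_l-4+X_l+A\one_{\mathsf B_{t_l}},\qquad X_l=\cM_{t_{l+1}}-\cM_{t_l}.
\]
The variable $X_l$ has zero conditional mean. Taylor's formula and \eqref{e:short} give, on $\mathsf A_{t_l}$ and for $N\geq N_0$,
\[
\E[(Z_l-4+X_l)^r|\cF_{t_l}]\leq(Z_l-4)^r+\frac CNZ_l^{r-1}\leq(Z_l-1)^r .
\]
Also $A^r\P(\mathsf B_{t_l}|\cF_{t_l})\leq1$ for $N\geq N_0$. The conditional Minkowski inequality now yields
\[
\E[Z_{l+1}^r;\mathsf A_{t_{l+1}}]\leq\E[Z_l^r;\mathsf A_{t_l}]\leq\dots\leq\E[Z_1^r;\mathsf A_3]\leq CN^{-q},
\]
where the last step is the Cauchy-Schwarz inequality. Since $Z_l\geq l$ on $\mathsf A_{t_l}$, we get $\E[Z_l^p;\mathsf A_{t_l}]\leq CN^{-q}l^{-2}$. For $t\in[t_l,t_{l+1}]$ the claim follows from this and \eqref{e:short}.

Now fix $t$. For an integer $0\leq m\leq t$, let $\tau_m$ be the first time in $[m,\min(m+1,t)]$ at which $E\leq K$, if there is one. Note that $\tau_0=0$. For the largest $m$ such that $\tau_m$ exists, we have $E>K$ on $[\tau_m+1,t]$. By the strong Markov property and Claim~\ref{cl:exc},
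\[
\E\,(E(\mu_t)-E_1)_+^p\leq CN^{-q}\sum_{m\leq t}(1+t-m)^{-2}\leq CN^{-q}.\qedhere
\]
\end{proof}

Combining \eqref{e:Ebound} with \eqref{e:energy} and \eqref{e:short}, we also obtain, with the constant $E_2=E_1+B+2$,
\begin{equation}\label{e:Esup}
\sup_{t\geq0}\P\Big(\sup_{\tau\in[t,t+1]}E(\mu_\tau)>E_2\Big)\leq CN^{-q}.
\end{equation}
Only finitely many exponents $p,q$ will be used, and from now on we assume $N\geq N_0$. For $N<N_0$ the bounds \eqref{e:main1}--\eqref{e:lab} are trivial.

\section{Relaxation and generation of chaos}\label{s:gen}

We measure test functions by
\[
\|u\|_{m,p}=\max_{|\alpha|\leq m}\ \sup_\Omega\ \omega^{-p}|\p^\alpha_{x,v}u|,
\]
and the distance to equilibrium by
\[
d(\mu)=\sup\{|\lan\mu-M,u\ran|:\ \|u\|_{2,2}\leq1\}\leq C(1+E(\mu)).
\]

\subsection{Entire solutions of the kinetic equation}
The entropy law used below is the one that drives relaxation in \cite{S-EA,S-relax}.

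\begin{lemma}\label{l:entire}
The only solution of \eqref{e:FPA} defined for all $t\in\R$, with zero momentum and bounded energy, is $M$.
\end{lemma}

\begin{proof}
Let $\cK$ be the set of such solutions with energy at most a given constant. It is invariant under time shifts. By Lemma~\ref{l:comp} and tightness, it is compact for weak convergence, locally uniformly in time. The functional $\min_xS[f_0]$ is continuous on $\cK$, and it is positive by Lemma~\ref{l:fill}. Hence $S\geq c>0$ and $|J|\leq C$ throughout $\cK$.

We first establish uniform regularity. For $p\geq2$, the functions $G_R=\omega^p/(1+\omega^{p-1}/R)$ grow linearly and satisfy, uniformly in $R$,
\begin{equation}\label{e:GR}
\cL[f]G_R\leq\Big(-S\frac{|v|^2}{\omega^2}+\frac C\omega\Big)G_R .
\end{equation}
So $\cL[f]G_R\leq-\frac c2G_R+C$. Since $\lan f_t,G_R\ran$ is bounded on $\R$, it is at most $2C/c$. Letting $R\to\infty$, we see that all moments are bounded on $\cK$. The time derivative of a moment $\lan f_t,\psi(x)v^\alpha\ran$ is expressed through moments of the same kind, so by induction $S$ and $J$ are smooth in $(t,x)$. As $S>0$, the fields $\sqrt S\,\p_{v_i}$, the drift $\p_t+v\cdot\n_x+(J-Sv)\cdot\n_v$ and their brackets span the tangent space. By H\"ormander's theorem \cite{H}, $f$ is smooth.

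We use two local estimates from \cite{GIMV,GM}. Let $Q_r=(-r^2,0]\times B_{r^3}\times B_r$, and consider in $Q_1$ the equation
\[
\p_tg+v\cdot\n_xg=\n_v\cdot(\mathsf a\n_vg)+\mathsf b\cdot\n_vg+g_0,\qquad\lambda\leq\mathsf a\leq\lambda^{-1},\quad|\mathsf b|\leq\lambda^{-1}.
\]
Nonnegative subsolutions with $g_0=0$ satisfy $\sup_{Q_{1/2}}g\leq C\|g\|_{L^1(Q_1)}$. Solutions satisfy $\|g\|_{C^\alpha(Q_{1/2})}\leq C(\|g\|_{L^2(Q_1)}+\|g_0\|_{L^\infty(Q_1)})$. Here $C$ and $\alpha>0$ depend only on $n$ and $\lambda$.

Take $g=f(t_0+r^2t,\,x_0+r^2tv_0+r^3x,\,v_0+rv)$ with $r=1/\omega(v_0)$. It solves such an equation with $\lambda$ independent of the base point and with $g_0=nr^2Sg$. In particular $e^{-Ct}g$ is a subsolution with no source. The first estimate and the moment bounds give, for every $p$,
\[
f(t_0,x_0,v_0)\leq Cr^{-4n}\sup_tf_t(\{|v-v_0|\leq1\})\leq C_p\,\omega(v_0)^{-p}.
\]
The second estimate shows that $\cK$ is locally equicontinuous. Therefore the entropy
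\[
H(f_t)=\int_\Omega\Big(\log f_t+\frac{|v|^2}2\Big)f_t\,dx\,dv
\]
is, for fixed $t$, a continuous functional on $\cK$.

Multiply \eqref{e:FPA} by $\chi(v/R)(1+\log(f+\e))$, let $\e\to0$ and then $R\to\infty$, and add half of the energy balance. Put $\pi=\n_v\log f+v$ on $\{f>0\}$ and note that $\int\pi f\,dv=\int vf\,dv$. We find
\[
\frac d{dt}H=-\int S|\pi|^2f+\int J\cdot v\,f=-\frac12\iint\phi(x-y)|\pi(x,v)-\pi(y,w)|^2\,df\,df\leq0 .
\]

Let $f\in\cK$ maximize $H(f_0)$. By monotonicity and shift invariance, $H(f_t)$ is constant for $t\leq0$. So for a.e.\ $t<0$, the field $\pi$ is $f_t$-a.e.\ constant over each spatial ball of radius $r_0/2$. Since $\rho_t$ has full support, these constants agree, and their common value is the momentum, which is zero. Hence $f=\rho(t,x)M(v)$ for $t\leq0$. The equation reduces to $\p_t\rho+v\cdot\n_x\rho=0$ for all $v$, so $\rho=1$. Thus the maximum of $H$ on $\cK$ equals $H(M)$. But $M$ is the unique minimizer of $H$ among probability densities.
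\end{proof}

\begin{proposition}\label{p:enter}
Let $E(\mu_0)\leq E_*$. For every $\e>0$ there is $T=T(\e,E_*)$ such that, for every $q$,
\[
\sup_{t\geq T}\P(d(\mu_t)>\e)\leq CN^{-q}.
\]
Every solution with zero momentum and $E(f_0)\leq E_*$ satisfies $d(f_t)\leq\e$ for $t\geq T$.
\end{proposition}

\begin{proof}
We claim that some integer $T$ has the following property. Let $\mu$ be a weakly continuous path of probability measures on $[-T,T]$, with zero momentum and energy at most $E_2$. If its residuals for $u_1,\dots,u_T$ and for $|v|^2$ are at most $1/T$, then $d(\mu_0)\leq\e$.

Otherwise there are counterexamples $\mu^T$ with $T\to\infty$. By Lemmas~\ref{l:comp} and~\ref{l:entire}, $\mu^T_t\to M$ weakly, locally uniformly in $t$. Hence $S[\mu^T]\to1$ and $J[\mu^T]\to0$ locally uniformly. Observe that
\begin{equation}\label{e:Elin}
\big|\lan\mu,\cL[\mu]|v|^2\ran-2(n-E(\mu))\big|\leq C\big(\|S[\mu]-1\|_\infty+\|J[\mu]\|_\infty\big)(1+E(\mu)).
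\end{equation}
Integrating the energy balance over $[-L,0]$ gives $\limsup_T|E(\mu_0^T)-n|\leq(E_2+n)e^{-2L}$ for every $L$. So $\mu^T_0\to M$ together with second moments, and $d(\mu^T_0)\to0$. This contradiction proves the claim.

We apply the claim on $[t-T,t+T]$. Its hypotheses hold for solutions of \eqref{e:FPA}. For the agents they hold with probability $1-CN^{-q}$, by \eqref{e:ito}, \eqref{e:Ebound}, \eqref{e:Esup} and BDG.
\end{proof}

\subsection{The linearized equation}
Gaussian integration by parts gives
\begin{equation}\label{e:J}
\lan M,\cB[\eta]u\ran=\lan\eta,\cJ u\ran,\qquad\cJ u(x,v)=v\cdot\int_\Omega\phi(x-y)\,w\,u(y,w)M(w)\,dy\,dw .
\end{equation}
So the dual of the linearization of \eqref{e:FPA} at $M$ is $\p_tu=(\cL[M]+\cJ)u$. Let $P_t$ be the Markov semigroup of $\cL[M]=v\cdot\n_x+\Delta_v-v\cdot\n_v$. For $p\geq1$ we have $\|\cJ u\|_{m,p}\leq C\|u\|_{L^2(M)}$. Hence the solution operator $U_t$ of the dual equation is obtained by iteration from
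\begin{equation}\label{e:U}
U_t\f=P_t\f+\int_0^tP_{t-\tau}\cJ U_\tau\f\,d\tau .
\end{equation}

\begin{lemma}\label{l:lin}
There is $\delta\in(0,1]$ such that for all $m\geq2$ and $p\geq1$,
\[
\|U_t\f\|_{m,p}\leq Ce^{-2\delta t}\|\f\|_{m,p}\qquad\text{whenever }\lan M,\f\ran=0,\ \lan M,v\f\ran=0 .
\]
\end{lemma}

\begin{proof}
We have $P_t\f=\E\,\f(x+(1-e^{-t})v+\xi_t,\ e^{-t}v+\zeta_t)$, where $(\xi_t,\zeta_t)$ is a centered Gaussian vector. Each component of $\zeta_t$ has variance $1-e^{-2t}$. Given $\zeta_t$, the components of $\xi_t$ are independent with variance $2t+O(1)$. The conditional law of $\xi_t$ on $\T^n$ is therefore within $Ce^{-ct}$ of the uniform law in total variation. Denoting by $\bar\f$ the average of $\f$ in $x$, we get
\[
|P_t\f-\E\bar\f(e^{-t}v+\zeta_t)|\leq Ce^{-ct}\omega^p\|\f\|_{0,p},\qquad
|\E\bar\f(e^{-t}v+\zeta_t)-\lan M,\f\ran|\leq Ce^{-t}\omega^p\|\f\|_{1,p}.
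\]
For the second bound, use the gradient of $\bar\f$ when $e^{-t}|v|\leq1$ and its size otherwise. Moreover, $\n_xP_t=P_t\n_x$ and $\n_vP_t=P_t(e^{-t}\n_v+(1-e^{-t})\n_x)$. Thus each term in a derivative of $P_t\f$ either carries a factor $e^{-t}$ or involves a function with zero average in $x$. It follows that
\begin{equation}\label{e:P}
\|P_t\f-\lan M,\f\ran\|_{m,p}\leq Ce^{-ct}\|\f\|_{m,p}.
\end{equation}

Next we prove decay in $L^2(M)$ by means of a corrector, as in \cite{DMS}. Let $h(t,v)$ be the Fourier coefficient of $U_t\f$ at the spatial frequency $k$. Put $h_0=\int hM\,dv$ and $h_1=\int vhM\,dv$, and let $|\cdot|_M$ be the norm of $L^2(M\,dv)$. Then
\[
\p_th=ik\cdot v\,h+(\Delta_v-v\cdot\n_v)h+\hat\phi_k\,v\cdot h_1 .
\]
Since $\phi\geq0$ is smooth with integral one, $\sup_{k\neq0}|\hat\phi_k|<1$. The Gaussian Poincar\'e inequality gives $|h_1|\leq|h-h_0|_M\leq|\n_vh|_M$. Hence for $k\neq0$,
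\[
\frac d{dt}|h|_M^2=-2|\n_vh|_M^2+2\hat\phi_k|h_1|^2\leq-c|h-h_0|_M^2 .
\]
Also $\dot h_0=ik\cdot h_1$ and $\dot h_1=ikh_0+O(|k|\,|h-h_0|_M)$. So the corrector $q_k=|k|^{-2}\operatorname{Re}(\overline{ikh_0}\cdot h_1)$ satisfies
\[
|q_k|\leq C|h|_M^2,\qquad\dot q_k\geq\tfrac12|h_0|^2-C|h-h_0|_M^2 .
\]
For small $\e$, the quantity $|h|_M^2-\e q_k$ therefore decays exponentially, uniformly in $k\neq0$. For $k=0$ the moments $h_0$ and $h_1$ remain zero, and the Poincar\'e inequality suffices.

We conclude that $\|\cJ U_\tau\f\|_{m,p}\leq Ce^{-c\tau}\|\f\|_{m,p}$. Since $\lan M,\cJ u\ran=0$, the lemma follows from \eqref{e:U} and \eqref{e:P}.
\end{proof}

\subsection{Generation of chaos}
For a random signed measure $\eta$ put
\[
[\eta]_{m,p}=\sup_{\|\f\|_{m,p}\leq1}\|\lan\eta,\f\ran\|_{L^4(\P)},\qquad a(\eta)=\|S[\eta]\|_{C^4}+\|J[\eta]\|_{C^4}.
\]
The Fourier coefficients of $S[\eta]$ and $J[\eta]$ are $\hat\phi_k\lan\eta,e^{-ik\cdot x}\ran$ and $\hat\phi_k\lan\eta,ve^{-ik\cdot x}\ran$, and $\hat\phi_k$ decays rapidly. Hence
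\begin{equation}\label{e:a}
\|a(\eta)\|_{L^4(\P)}\leq C[\eta]_{m,p}\quad(p\geq1),\qquad\|\cB[\eta]u\|_{m,p+1}\leq Ca(\eta)\|u\|_{m+2,p}\quad(m\leq4).
\end{equation}
Testing against the exponentials $e^{i(k\cdot x+\xi\cdot v)}$ shows also that $\E\|\eta\|^2\leq C[\eta]_{4,1}^2$.

Let $E(\mu_0)\leq E_*$. Let $f$ be either $M$ or a solution with zero momentum and locally bounded moments of all orders. Put $\eta=\mu-f$ and $\bw(t)=[\eta_t]_{4,1}$. Denote by $\cN_t[u]$ the integral over $[0,t]$ of the last two terms in \eqref{e:ito}. Then
\begin{equation}\label{e:D0}
\lan\eta_t,u_t\ran=\lan\eta_0,u_0\ran+\int_0^t\Big(\lan\eta,(\p_\tau+\cL[f])u\ran+\lan\mu,\cB[\eta]u\ran\Big)d\tau+\cN_t[u].
\end{equation}
Since $\eta$ annihilates $1$ and $v$, we may subtract from any test function $\f$ its $L^2(M)$-projection on these functions. We do so and take $u_\tau=U_{t-\tau}\f$, to which Lemma~\ref{l:lin} applies. By \eqref{e:J},
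\begin{equation}\label{e:D1}
\lan\eta_t,\f\ran=\lan\eta_0,u_0\ran+\int_0^t\Big(\lan\mu-M,\cB[\eta]u\ran+\lan\eta,\cB[f-M]u\ran\Big)d\tau+\cN_t[u].
\end{equation}

Let $\|\f\|_{4,1}\leq1$. By BDG and \eqref{e:Ebound}, $\|\cN_t[u]\|_{L^4}\leq CN^{-1/2}$. The first integrand is at most $C_*e^{-2\delta(t-\tau)}a(\eta_\tau)d(\mu_\tau)$, where $C_*$ does not depend on the data. We distinguish the events $\{d(\mu_\tau)\leq\e\}$ for $\tau\geq T$ and $\{E(\mu_\tau)\leq E_2\}$ for $\tau<T$. Their complements have probability at most $CN^{-4}$, by Proposition~\ref{p:enter} and \eqref{e:Esup}. On the complements we use $a(\eta)d(\mu)\leq C(1+E(\mu))^{3/2}$, \eqref{e:Ebound} and H\"older's inequality. If $\e$ is small enough, we obtain
\[
C_*\|a(\eta_\tau)d(\mu_\tau)\|_{L^4}\leq(\delta+C\one_{\tau<T})\,\bw(\tau)+CN^{-1/2}.
\]
Put $g(\tau)=a(f_\tau-M)[\eta_\tau]_{2,2}$. Then \eqref{e:D1} gives
\[
\bw(t)\leq Ce^{-2\delta t}\bw(0)+\frac C{\sqrt N}+\int_0^te^{-2\delta(t-\tau)}\big[(\delta+C\one_{\tau<T})\bw(\tau)+Cg(\tau)\big]d\tau .
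\]
Gr\"onwall's lemma, applied to $e^{2\delta t}\bw(t)$, yields
\begin{equation}\label{e:key}
\bw(t)\leq C\Big(e^{-\delta t}\bw(0)+\frac1{\sqrt N}+\int_0^te^{-\delta(t-\tau)}a(f_\tau-M)[\eta_\tau]_{2,2}\,d\tau\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:gen}]
Take $f=M$. The integral in \eqref{e:key} vanishes, so $\bw(t)\leq C(e^{-\delta t}+N^{-1/2})$. This bounds the first term in \eqref{e:gen}. By \eqref{e:ito}, \eqref{e:Elin} and \eqref{e:Ebound},
\[
dE_t=2(n-E_t)\,dt+r_t\,dt+d\cM_t,\qquad\E|r_t|\leq C(\bw(t)+N^{-1}).
\]
Duhamel's formula then bounds the second term.

The derivation of \eqref{e:key} with $f=M$ also applies when $\mu$ is replaced by a solution of \eqref{e:FPA}, because all integrands grow at most quadratically in $v$. The terms containing $N$ are then absent. Hence every solution $f$ with zero momentum and $E(f_0)\leq E_*$ satisfies
\begin{equation}\label{e:relax}
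a(f_t-M)+[f_t-M]_{4,1}\leq Ce^{-\delta t}.
\end{equation}
This gives the last assertion.
\end{proof}

\section{Propagation of chaos}\label{s:prop}

The norm $[\eta]_{2,2}$ in \eqref{e:key} is stronger than $\bw$. It is multiplied by an exponentially small factor, so it suffices to control it with a subexponential loss. We obtain such a bound from the backward equation along $f$.

\subsection{The backward equation}
Let $f$ be a solution with zero momentum, and write $S=S[f]$, $J=J[f]$. A smooth nonnegative kernel satisfies $|\n\phi|^2\leq C\phi$. Since the energy is bounded, the Cauchy-Schwarz inequality gives $|\n S|+|\n J|\leq C\sqrt S$. Together with \eqref{e:relax}, this shows that
\begin{equation}\label{e:kappa}
|\n S|+|\n J|\leq\kappa\sqrt S,\qquad\|\n S\|_{C^3}+\|\n J\|_{C^3}\leq\kappa,\qquad\kappa=\kappa(\tau)=Ce^{-\delta\tau}.
\end{equation}
The strength $S$ may vanish at time zero. We follow Oleinik's way of using the first inequality in \eqref{e:kappa}, see \cite{OR}, with velocity weights that depend on the order of the derivative, as in \cite{S-EA}.

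\begin{lemma}\label{l:back}
Let $\f\in C_c^\infty(\Omega)$ and $0<\e\leq1$. The equation
\[
\big(\p_\tau+\cL[f]+\e(\Delta_v-v\cdot\n_v)\big)u=0\ \text{ on }[0,t],\qquad u_t=\f,
\]
has a solution such that for all $m\leq4$, $p\geq1$ and $\gamma>0$,
\[
\|u_\tau\|_{m,p+m}\leq Ce^{\gamma t}\|\f\|_{m,p},
\]
with $C$ independent of $\e$, $\tau$ and $t$.
\end{lemma}

\begin{proof}
Rename $S+\e$ as $S$, which preserves \eqref{e:kappa}, and call the operator $\Lambda$. Define $u$ as the expectation of $\f$ along the associated diffusion. The coefficients are smooth in $(x,v)$, the velocity has Gaussian tails, and the variational equations have coefficients of size $O(1+|v|)$. So $u$ is a classical solution, and its derivatives in $(x,v)$ grow at most exponentially in $|v|$. This is enough to apply the maximum principle below, through It\^o's formula.

For $\p^\alpha=\p_x^b\p_v^c$, differentiation of $\Lambda u=0$ gives
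\begin{multline*}
\Lambda\p^\alpha u=|c|S\,\p^\alpha u-\sum_ic_i\,\p_x^{b+e_i}\p_v^{c-e_i}u\\
-\sum_{0<b'\leq b}\binom b{b'}\Big[\p^{b'}S\,(\Delta_v-v\cdot\n_v-|c|)+\p^{b'}J\cdot\n_v\Big]\p_x^{b-b'}\p_v^cu .
\end{multline*}
For $0<\theta\leq1$ put $\mathsf D=(\n_x,\theta\n_v)$, $\Gamma_k=|\mathsf D^ku|^2$ and $\cD_k=S|\n_v\mathsf D^ku|^2$, with $\cD_{-1}=0$. Then $\Lambda\Gamma_k=2\cD_k+2\,\mathsf D^ku\cdot\Lambda\mathsf D^ku$.

In the formula above, the first term contributes a nonnegative quantity and the second contributes $O(\theta\Gamma_k)$. In the last sum we use the first bound of \eqref{e:kappa} when $|b'|=1$, and the second bound when $|b'|\geq2$. With $\Sigma_k=\sum_{l\leq k}\omega^{2(k-l)}\Gamma_l$, this gives
\begin{align*}
\Lambda\Gamma_k&\geq2\cD_k-C\theta\Gamma_k-C_\theta\kappa\sqrt{\Gamma_k}\Big(\sqrt{\cD_k}+\omega\sqrt{\cD_{k-1}}+\sqrt{\Sigma_k}\Big)\\
&\geq\tfrac32\cD_k-\omega^2\cD_{k-1}-(C\theta+C_\theta\kappa)\Sigma_k .
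\end{align*}

Let $w_k=(R^2+|v|^2)^{-p-k}$ with $R\geq1$. Then $\omega^2w_k\leq w_{k-1}$. Since $-v\cdot\n_vw_k\geq0$, we also have
\[
\Lambda w_k\geq-\frac CRw_k,\qquad2S|\n_vw_k||\n_v\Gamma_k|\leq\frac12w_k\cD_k+\frac CRw_k\Gamma_k .
\]
In the sum $\Gamma=\sum_{k\leq m}w_k\Gamma_k$ the terms $w_k\cD_k$ telescope, and we arrive at
\[
\Lambda\Gamma\geq-\Big(C\theta+\frac CR+C_\theta\kappa(\tau)\Big)\Gamma .
\]
Choose $\theta$ and $R$ so that $C\theta+C/R\leq2\gamma$. As $\kappa$ is integrable, the maximum principle gives $\sup\Gamma(\tau)\leq Ce^{2\gamma t}\sup\Gamma(t)$, which proves the lemma.
\end{proof}

With this choice of $u$, the identity \eqref{e:D0} becomes
\begin{equation}\label{e:D2}
\lan\eta_t,\f\ran=\lan\eta_0,u_0\ran+\int_0^t\lan\mu,\cB[\eta]u\ran\,d\tau+\cN_t[u]+O(\e).
\end{equation}
In every estimate derived from \eqref{e:D2} we let $\e\to0$ at fixed $t$ and $N$. The estimate then extends from $C_c^\infty$ to all $\f$ of finite norm by truncation and mollification.

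\subsection{Proof of Theorem~\ref{t:main}}
We begin with well-posedness. By the law of large numbers, \eqref{e:ito} and \eqref{e:Esup}, one can select sample paths of the $N$-agent systems with $\mu_0\to f_0$, with bounded energy and with vanishing residuals on every bounded interval. Lemma~\ref{l:comp} produces a solution $f$. By \eqref{e:GR} and Gr\"onwall's lemma, every solution with datum $f_0$ has locally bounded moments of all orders. If $\mu$ is replaced by a second such solution, then \eqref{e:D2} and \eqref{e:a} give $[\eta_t]_{2,2}\leq C_{t_1}\int_0^t[\eta_\tau]_{2,2}\,d\tau$ on each interval $[0,t_1]$. This proves uniqueness.

The event
\[
\frac1N\sum_i\omega(v_i(0))^{10}\leq\lan f_0,\omega^{10}\ran+1
\]
has probability $1-O(N^{-q})$ for every $q$. Its complement is negligible in \eqref{e:main1} and \eqref{e:main2}, so we condition on this event. Then $E(\mu_0)\leq E_*$ for a fixed $E_*$, and Sections~\ref{s:energy} and~\ref{s:gen} apply. For every $p$,
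\begin{equation}\label{e:init}
[\eta_0]_{1,p}\leq CN^{-1/2},\qquad[\E\eta_0]_{2,p}\leq CN^{-1}.
\end{equation}
To see this, expand $u(x_i,v_i-\bar v)$ in $\bar v$ at time zero. Before conditioning, $\bar v$ and the sampling error are $O(N^{-1/2})$ in every $L^r(\P)$, and $\E[\n_vu(x_1,v_1)\cdot\bar v]=O(N^{-1})$. The conditioning does not affect these orders.

Next we record bounds on the moments $\m_p=\lan\mu_t,\omega^p\ran$. For even $p$ the function $\omega^p$ is convex, so the alignment term in \eqref{e:double} is nonpositive after symmetrization. Thus
\begin{equation}\label{e:mom}
d\m_p\leq C\m_{p-2}\,dt+d\cM^{\omega^p}.
\end{equation}
By induction, every $\E\m_p$ grows at most polynomially in $t$, and the same holds for the moments of $f$. Since $\m_p^r\leq\m_{pr}$, BDG shows that the martingales in \eqref{e:mom} are $O((1+t)^CN^{-1/2})$ in $L^8(\P)$. Iterating \eqref{e:mom} down to $\m_0=1$, we get $\m_{10}\leq C(1+t)^5+X_t$ with $\|X_t\|_{L^8}\leq C(1+t)^CN^{-1/2}$. As $a(\eta_t)$ is bounded in $L^8(\P)$, it follows that
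\[
\|a(\eta_t)\m_{10}\|_{L^4}\leq C(1+t)^C\big(\bw(t)+N^{-1/2}\big).
\]
We insert this, \eqref{e:init} and Lemma~\ref{l:back} into \eqref{e:D2}, and absorb polynomials in $t$ into the exponential. For $1\leq p\leq7$ and every $\gamma>0$,
\begin{equation}\label{e:strong}
[\eta_t]_{2,p}\leq Ce^{\gamma t}\Big(N^{-1/2}+\int_0^t\bw\,d\tau\Big).
\end{equation}

Now combine \eqref{e:key}, \eqref{e:relax} and \eqref{e:strong} with $\gamma=\delta/2$:
\begin{equation}\label{e:close}
\bw(t)\leq CN^{-1/2}+Ce^{-\delta t/2}\int_0^t\bw\,d\tau .
\end{equation}
Gr\"onwall's lemma gives $\int_0^t\bw\leq CtN^{-1/2}$. Substituting this back, we obtain
\begin{equation}\label{e:fluct}
\bw(t)\leq CN^{-1/2},\qquad[\eta_t]_{2,7}\leq C_\gamma e^{\gamma t}N^{-1/2}.
\end{equation}
This proves \eqref{e:main1}. For the marginals we need a smaller bound on the mean of $\eta$.

\begin{claim}\label{cl:bias}
The quantity $\bb(t)=[\E\eta_t]_{6,1}$ satisfies $\sup_{t\geq0}\bb(t)\leq C/N$.
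\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:bias}]
We first show that $\sup_t\E\m_{12}\leq C$. By Proposition~\ref{p:enter}, for $t\geq T$ we have $S[\mu_t]\geq\frac12$ and $|J[\mu_t]|\leq1$ outside an event of probability $CN^{-12}$. When these bounds hold, the drift of $\m_{12}$ is at most $-\m_{12}+C$. On the exceptional event it is at most $C\m_{12}$, and always $\m_{12}\leq(1+NE(\mu_t))^6$. By \eqref{e:Ebound} and the Cauchy-Schwarz inequality, $\frac d{dt}\E\m_{12}\leq-\E\m_{12}+C$ for $t\geq T$, as required.

Next apply \eqref{e:D1} with $\|\f\|_{4,2}\leq1$. By \eqref{e:relax} and \eqref{e:fluct},
\begin{equation}\label{e:quad}
\|\lan\eta_t,\f\ran\|_{L^2}\leq\frac C{\sqrt N}+C\int_0^te^{-2\delta(t-\tau)}\Big(\|a(\eta_\tau)\|_{L^4}\|\m_3\|_{L^4}+e^{-\delta\tau}[\eta_\tau]_{2,3}\Big)d\tau\leq\frac C{\sqrt N}.
\end{equation}
Expand $S[\eta]$ and $J[\eta]$ in Fourier series and apply the Cauchy-Schwarz inequality to each term. From \eqref{e:quad} and \eqref{e:fluct} we get the two bounds
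\begin{equation}\label{e:two}
|\E\lan\eta_\tau,\cB[\eta_\tau]u\ran|\leq\frac CN\|u\|_{6,1},\qquad|\E\lan\eta_\tau,\cB[\eta_\tau]u\ran|\leq\frac{C_\gamma e^{\gamma\tau}}N\|u\|_{4,6}.
\end{equation}

Take the expectation in \eqref{e:D1} with $\|\f\|_{6,1}\leq1$, and write $\mu-M=\eta+(f-M)$. The martingale drops out. The initial term, the rest of $\cN_t$, and the term quadratic in $\eta$ are $O(1/N)$, by \eqref{e:init} and \eqref{e:two}. Hence
\[
\bb(t)\leq\frac CN+C\int_0^te^{-2\delta(t-\tau)}\Big(d(f_\tau)\bb(\tau)+e^{-\delta\tau}[\E\eta_\tau]_{4,2}\Big)d\tau .
\]
Since $d(f_\tau)\to0$, the term containing $\bb$ is absorbed as in the proof of \eqref{e:key}. In the same way, take the expectation in \eqref{e:D2} with $\|\f\|_{4,2}\leq1$. Lemma~\ref{l:back} and the second bound in \eqref{e:two}, with $\gamma$ small, give
\[
[\E\eta_t]_{4,2}\leq Ce^{\delta t/2}\Big(\frac1N+\int_0^t\bb\,d\tau\Big).
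\]
Thus $\bb$ satisfies \eqref{e:close} with $N^{-1}$ in place of $N^{-1/2}$, and the claim follows.
\end{proof}

Let $\|\f_l\|_{C^6}\leq1$. The agents are exchangeable, so comparing sampling with and without replacement gives
\[
\Big|\lan f^{(k)}_t,\f_1\otimes\dots\otimes\f_k\ran-\E\prod_l\lan\mu_t,\f_l\ran\Big|\leq\frac{k^2}N.
\]
Taylor's formula for the product on $[-1,1]^k$ gives
\[
\Big|\E\prod_l\lan\mu_t,\f_l\ran-\prod_l\lan f_t,\f_l\ran\Big|\leq k\,\bb(t)+k^2\bw(t)^2\leq C\frac{k^2}N .
\]
This proves \eqref{e:main2} and completes the proof of Theorem~\ref{t:main}.\qed

\subsection{The laboratory frame}

\begin{proof}[Proof of Corollary~\ref{c:lab}]
The mean velocity is a continuous martingale with covariation
\[
\frac2N\int_0^t\lan\mu_\tau,S[\mu_\tau]\ran\,d\tau\ \mathrm{Id}.
\]
Hence $\E|\bar v(t)|^2\leq C(1+t)/N$ and $\E|\bar x(t)|^2\leq C(1+t)^3/N$. The measure $\nu_t$ is the translate of $\mu_t$ by $(\bar x,\bar v)$. Translating $f_t$ by $\bar v$ changes it by at most $C|\bar v|$ in our norm. Since $M$ does not depend on $x$, the bound \eqref{e:relax}, applied to exponentials, shows that translating $f_t$ by $\bar x$ changes it by at most $Ce^{-\delta t}|\bar x|$. So
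\begin{equation}\label{e:shift}
\|\nu_t-f_t\|\leq\|\mu_t-f_t\|+C|\bar v(t)|+Ce^{-\delta t}|\bar x(t)|,
\end{equation}
and \eqref{e:lab} follows.

For $\tau>0$, Theorems~\ref{t:gen} and~\ref{t:main} give $\mu_{N\tau}\to M$ in probability. Therefore the covariation of $\tau\mapsto\bar v(N\tau)$ converges to $2\tau\,\mathrm{Id}$, and the martingale central limit theorem gives the convergence to $U$. Finally, $\|\nu_t-M_{\bar v(t)}\|=\|\mu_t-M\|$. Thus $\nu_{N\tau}$ converges in law to $M_{U(\tau)}$, and the statement about the marginals follows by exchangeability. Undoing the rescaling restores the factor $\sigma\int\phi\,dx$.
\end{proof}

\begin{remark}\label{r:final}
Besides exchangeability and the Markov property, the proofs of Theorems~\ref{t:gen} and~\ref{t:main} use the agent system only through \eqref{e:ito}. That identity also holds, with $\vartheta=-\phi(0)$, if the noise in \eqref{e:SCS} is replaced by the pairwise noise
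\[
\sum_{j\neq i}\sqrt{2\sigma\phi(x_i-x_j)/N}\,dW_{ij},\qquad W_{ji}=-W_{ij},
\]
where the $W_{ij}$, $i<j$, are independent Brownian motions. This noise conserves momentum. By \eqref{e:shift}, the bound $\E\|\nu_t-f_t\|^2\leq C/N$ then holds for all time in the laboratory frame.

Our constants are obtained by compactness, so their dependence on $\sigma$ and on the range of $\phi$ is not explicit. The rates are proved on smooth observables rather than in the Wasserstein metric. We also do not treat noise of constant strength, for which the entropy law in Lemma~\ref{l:entire} is not available.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BD} A.~Bernou and M.~Duerinckx. Uniform-in-time estimates on the size of chaos for interacting Brownian particles. arXiv:2405.19306, 2024.

\bibitem{BGP} L.~Bertini, G.~Giacomin, and C.~Poquet. Synchronization and random long time dynamics for mean-field plane rotators. \emph{Probab. Theory Related Fields}, 160:593--653, 2014.

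\bibitem{BCC} F.~Bolley, J.~A. Ca\~nizo, and J.~A. Carrillo. Stochastic mean-field limit: non-Lipschitz forces and swarming. \emph{Math. Models Methods Appl. Sci.}, 21:2179--2210, 2011.

\bibitem{BGM} F.~Bolley, A.~Guillin, and F.~Malrieu. Trend to equilibrium and particle approximation for a weakly selfconsistent Vlasov-Fokker-Planck equation. \emph{M2AN Math. Model. Numer. Anal.}, 44:867--884, 2010.

\bibitem{CS} F.~Cucker and S.~Smale. Emergent behavior in flocks. \emph{IEEE Trans. Automat. Control}, 52:852--862, 2007.

\bibitem{DT} F.~Delarue and A.~Tse. Uniform in time weak propagation of chaos on the torus. arXiv:2104.14973, 2021.

\bibitem{DMS} J.~Dolbeault, C.~Mouhot, and C.~Schmeiser. Hypocoercivity for linear kinetic equations conserving mass. \emph{Trans. Amer. Math. Soc.}, 367:3807--3828, 2015.

\bibitem{DFT} R.~Duan, M.~Fornasier, and G.~Toscani. A kinetic flocking model with diffusion. \emph{Comm. Math. Phys.}, 300:95--145, 2010.

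\bibitem{GV} N.~J. Gerber and U.~Vaes. Uniform-in-time propagation of chaos for the Cucker-Smale model. arXiv:2501.15517, 2025.

\bibitem{GIMV} F.~Golse, C.~Imbert, C.~Mouhot, and A.~F. Vasseur. Harnack inequality for kinetic Fokker-Planck equations with rough coefficients and application to the Landau equation. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 19:253--295, 2019.

\bibitem{GM} J.~Guerand and C.~Mouhot. Quantitative De Giorgi methods in kinetic theory. \emph{J. \'Ec. polytech. Math.}, 9:1159--1181, 2022.

\bibitem{HKZ} S.-Y. Ha, J.~Kim, and X.~Zhang. Uniform stability of the Cucker-Smale model and its application to the mean-field limit. \emph{Kinet. Relat. Models}, 11:1157--1181, 2018.

\bibitem{HL} S.-Y. Ha and J.-G. Liu. A simple proof of the Cucker-Smale flocking dynamics and mean-field limit. \emph{Commun. Math. Sci.}, 7:297--325, 2009.

\bibitem{HT} S.-Y. Ha and E.~Tadmor. From particle to kinetic and hydrodynamic descriptions of flocking. \emph{Kinet. Relat. Models}, 1:415--435, 2008.

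\bibitem{H} L.~H\"ormander. Hypoelliptic second order differential equations. \emph{Acta Math.}, 119:147--171, 1967.

\bibitem{LL} D.~Lacker and L.~Le~Flem. Sharp uniform-in-time propagation of chaos. \emph{Probab. Theory Related Fields}, 187:443--480, 2023.

\bibitem{MM} S.~Mischler and C.~Mouhot. Kac's program in kinetic theory. \emph{Invent. Math.}, 193:1--147, 2013.

\bibitem{NP} R.~Natalini and T.~Paul. On the mean field limit for Cucker-Smale models. arXiv:2011.12584, 2020.

\bibitem{NS} V.~Nguyen and R.~Shvydkoy. Propagation of chaos for the Cucker-Smale systems under heavy tail communication. arXiv:2112.04437, 2021.

\bibitem{OR} O.~A. Oleinik and E.~V. Radkevich. \emph{Second order equations with nonnegative characteristic form}. Plenum Press, New York, 1973.

\bibitem{PR} R.~Pemantle and J.~S. Rosenthal. Moment conditions for a sequence with negative drift to be uniformly bounded in $L^r$. \emph{Stochastic Process. Appl.}, 82:143--155, 1999.

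\bibitem{S-generic} R.~Shvydkoy. Generic alignment conjecture for systems of Cucker-Smale type. arXiv:2304.07860, 2023.

\bibitem{S-EA} R.~Shvydkoy. Environmental averaging. \emph{EMS Surv. Math. Sci.}, 11, 2024.

\bibitem{S-relax} R.~Shvydkoy. Global well-posedness and relaxation for solutions of the Fokker-Planck-Alignment equations. arXiv preprint, 2024.

\end{thebibliography}

\end{document}
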